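\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\cE{\mathcal{E}}
\newcommand\fX{\mathfrak{X}}
\newcommand\db{D^b}
\newcommand\Acon{A_{\mathrm{con}}}
\newcommand\Afib{A_{\mathrm{fib}}}
\newcommand\At{\widetilde{A}_{\mathrm{con}}}
\newcommand\Lotimes{\otimes^{\mathbf{L}}}
\newcommand\RHom{\mathbf{R}\!\operatorname{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ctw}{Ctw}

\theoremstyle{definition}
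\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Window shifts of length $2$ flops via exchange sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Varshney presented the universal flop of length $2$ as a $GL_2$ quotient, and proved that the fundamental group of the resulting stringy K\"ahler moduli space acts by the fibre algebra and contraction algebra twists of Donovan--Wemyss. We give a short proof. Two short exact sequences of vector bundles show that the inverse of each window shift is the tensor product with a two-sided ideal. This identifies both twists at once, with no calculation involving sheaves on the unstable strata. The statements about the triangular resolution of the contraction algebra then follow by elementary algebra.
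\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The stringy K\"ahler moduli space}

Mirror symmetry predicts that the derived category of a Calabi--Yau variety carries an action of the fundamental group of its stringy K\"ahler moduli space (SKMS). For a flopping curve in a threefold, Hirano--Wemyss \cite{HW} construct such a space from stability conditions. When the curve has length $2$, they obtain a sphere from which the two poles and two points of the equator have been removed.

\subsection{Monodromy action}

Donovan--Wemyss \cite{DWskms} describe the action of this fundamental group. The poles contribute line bundles. Each equatorial puncture contributes the twist around a functor
\[
\db(\Lambda/I)\to\db(\Lambda)\simeq\db(X),
\]
where $\Lambda$ is the endomorphism algebra of a tilting bundle on the threefold $X$, and $I$ is the ideal generated by the projection to one summand. In length $2$ the two quotients are the \emph{contraction algebra} $\Acon$ and the \emph{fibre algebra} $\Afib$.

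Halpern-Leistner--Sam \cite{HLS} attach another SKMS to a quasi-symmetric linear GIT problem, and its loops act by window shifts. Varshney \cite{Var} showed that the two constructions agree for the universal flop $\mathcal{X}_2$ of length $2$. This is the sixfold of Curto--Morrison \cite{CM}, from which the threefold flops of length $2$ arise locally by base change.

\subsection{Results and structure}

We reprove Varshney's theorem, which consists of the following three statements.

\begin{prop}[= \ref{prop:git}, \ref{prop:skms}]\label{intro:git}
Let $V$ be a vector space of dimension two. Then $\mathcal{X}_2$ is a GIT quotient of
\[
\fX=[V\oplus V^*\oplus(\Sym^2V\otimes\det V^{-1})^{\oplus2}/GL(V)].
\]
The SKMS of $\fX$ is a sphere punctured at the poles and at two points of the equator.
\end{prop}

Write $\omega_{\mathrm{fib}}$ and $\omega_{\mathrm{con}}$ for the window shifts around the equatorial punctures.

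\begin{thm}[= \ref{prop:twist}, \ref{prop:spherical}]\label{intro:main}
The Donovan--Wemyss functors
\[
\db(\Afib)\to\db(\mathcal{X}_2),\qquad \db(\Acon)\to\db(\mathcal{X}_2)
\]
are spherical. Their twists are naturally isomorphic to $\omega_{\mathrm{fib}}$ and $\omega_{\mathrm{con}}$ respectively.
\end{thm}

The algebra $\Acon$ has generators $t,\beta,\gamma$, recalled in \eqref{eq:algebras}. Put
\[
\At=\begin{bmatrix}\Acon/[\beta,\gamma]&\Acon/(t,[\beta,\gamma])\\0&\Acon/t\end{bmatrix}.
\]

\begin{thm}[= \ref{prop:resolution}, \ref{prop:triangular}]\label{intro:triangular}
The algebra $\At$ has finite global dimension. There is a functor $\Phi:\db(\At)\to\db(\Acon)$ with a left adjoint $\Phi^L$ defined on $\Perf(\Acon)$, and $\Phi\Phi^L\cong\id$. The composite
\[
\db(\At)\xrightarrow{\ \Phi\ }\db(\Acon)\to\db(\mathcal{X}_2)
\]
is spherical, and its twist is again $\omega_{\mathrm{con}}$.
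\end{thm}

The proof in \cite{Var} starts from general theorems \cite{HLSh,SVdB} which express a window shift as a twist around a category of sheaves on the unstable strata. That category is computed at each puncture using a Springer-type resolution, Koszul complexes, the theory of trace rings and the geometry of the exceptional locus. This produces $\At$ first, and $\Acon$ is extracted from it.

Our proof uses neither those theorems nor that category. We compute the bimodule which represents the inverse window shift, and find that composition of morphisms identifies it with the ideal $I$. The calculation is the same at both punctures, and needs only the exact sequences of Lemma \ref{lem:exchange}. The same sequences give the cotwist. Theorem \ref{intro:triangular} follows because both adjoints of the composite land in a subcategory on which $\Phi$ is fully faithful. Beyond standard GIT, tilting theory and ring theory, we rely on three results: the quiver description of $\mathcal{X}_2$, the theorem which defines the window equivalences, and the two-out-of-four criterion for spherical functors. They are stated as Theorems \ref{thm:karmazyn}, \ref{thm:windows} and \ref{thm:AL}.

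Several of the ideas come from earlier work. Sections \ref{sec:git} and \ref{sec:skms} condense Varshney's proof of Proposition \ref{intro:git}. The functor $\Phi$, and the Ore extension and periodic resolution used in Section \ref{sec:triangular}, are also from \cite{Var}. For complete local threefolds, Donovan--Wemyss \cite{DWdef,DWskms} identified the ideal twist with a double Iyama--Wemyss mutation \cite{IW}; their exchange sequences and four-term resolutions are the model for ours. They showed in \cite{DWenh} that the contraction twist remains an equivalence in higher dimensions, under conditions which hold here. Donovan--Segal \cite{DS} compute window shifts from exact sequences of bundles, and Hara--Hirano \cite{HH} describe a single wall crossing by a $\Hom$ bimodule. The formulas for the twist and cotwist of a ring map are due to Godinho \cite{God}.

\subsection*{Conventions}

The ground field is $\CC$, modules are right modules, and both morphisms and arrows of quivers compose as functions. For an algebra $A$, we write $D(A)$ for the unbounded derived category, $\db(A)$ for the bounded derived category of finitely generated modules, and $\Perf(A)$ for the perfect complexes. The adjoints of a functor $F$ are $F^L$ and $F^R$. The summands of finite direct sums of copies of $P$ form the category $\add P$.

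\section{Preliminaries}

\subsection{Spherical functors}

Let $F:D(A)\to D(\Lambda)$ be the derived tensor product with a complex of bimodules which is perfect on each side. Its adjoints are again tensor functors. Taking cones of bimodules defines the \emph{twist} and \emph{cotwist}
\[
\Tw_F=\Cone(FF^R\to\id),\qquad \Ctw_F=\Cone(\id\to F^RF)[-1].
\]

\begin{thm}[{\cite[Theorem 5.1]{AL}}]\label{thm:AL}
Any two of the following conditions imply all four.
\begin{enumerate}
\item[(1)] $\Tw_F$ is an equivalence.
\item[(2)] $\Ctw_F$ is an equivalence.
\item[(3)] The composite $F^L\Tw_F[-1]\to F^LFF^R\to F^R$ is an isomorphism.
\item[(4)] The composite $F^R\to F^RFF^L\to\Ctw_FF^L[1]$ is an isomorphism.
\end{enumerate}
\end{thm}

When they hold, $F$ is called \emph{spherical}. Our spherical functors and their adjoints all preserve $\db$, so the four conditions also hold for their restrictions to $\db$.

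\subsection{The universal flop of length 2}

Consider the quiver with vertices $0,1$, arrows $\alpha:0\to1$ and $\alpha^*:1\to0$, and loops $\beta,\gamma,\delta$ at $1$. Let $B$ be its path algebra over $\CC[t,u_\beta,u_\gamma,u_\delta]$, modulo the relations
\begin{gather}
\alpha^*\alpha=te_0,\qquad\beta^2=u_\beta e_1,\qquad\gamma^2=u_\gamma e_1,\qquad\delta^2=u_\delta e_1,\notag\\
\alpha\alpha^*+\beta+\gamma+\delta=\tfrac t2e_1.\label{eq:sum}
\end{gather}
Interchanging $\alpha$ and $\alpha^*$ gives an isomorphism $B\cong B^{\mathrm{op}}$ which fixes the vertices.

\begin{thm}[{\cite[Theorem 1.3(2) and the preceding proposition]{Kar}, \cite[Corollary 1.2.1]{KarGIT}}]\label{thm:karmazyn}
The variety $\mathcal{X}_2$ is the fine moduli space of representations of $B$ which have dimension vector $(1,2)$ and are generated at the vertex $0$. The tautological bundle is Van den Bergh's tilting bundle \cite{VdB}, and its endomorphism algebra is $B$.
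\end{thm}

The fibre and contraction algebras are $\Afib=B/Be_1B$ and $\Acon=B/Be_0B$. They have the presentations found by Kawamata \cite{Kaw}:
\begin{equation}\label{eq:algebras}
\Afib=\CC[u_\beta,u_\gamma,u_\delta],\qquad
\Acon=\frac{\CC[t]\langle\beta,\gamma\rangle}{([\beta^2,\gamma],\ [\gamma^2,\beta],\ t[\beta,\gamma])}.
\end{equation}
The first is immediate. For the second, eliminate $\delta$ and the parameters $u_\beta,u_\gamma,u_\delta$. The remaining relations say that $\beta^2$, $\gamma^2$ and $(\frac t2-\beta-\gamma)^2$ are central. The first two conditions together are equivalent to the centrality of $\beta\gamma+\gamma\beta$. The third then says that $t(\beta+\gamma)$ is central, that is, $t[\beta,\gamma]=0$.

\section{The linear GIT problem}\label{sec:git}

Identify $\Sym^2V\otimes\det V^{-1}$ with $\mathfrak{sl}(V)$. Then $\fX=[W/GL(V)]$, where
\[
W=V\oplus V^*\oplus\mathfrak{sl}(V)^{\oplus2}
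\]
has points $(\alpha,\alpha^*,\beta,\gamma)$. We also write $V$ for the associated bundle on $\fX$, and put $\cO(1)=\det V$, so that $V^*\cong V(-1)$. Define
\[
W_-=\{\alpha,\beta\alpha,\gamma\alpha\text{ span }V\},\qquad
W_+=\{\alpha^*,\alpha^*\beta,\alpha^*\gamma\text{ span }V^*\}.
\]
The first condition says that the quiver representation $\CC\oplus V$ is generated by $\CC$, and the second is its dual. By King's criterion \cite{King} these are the semistable loci for the two generators of the character group, and all their points are stable with trivial stabiliser. So the GIT quotients $X_\pm=W_\pm/GL(V)$ are smooth, and projective over an affine variety.

Transposing matrices, and exchanging the roles of $\alpha$ and $\alpha^*$, defines an involution of $\fX$. It interchanges $X_+$ with $X_-$ and $V$ with $V^*$.

\begin{prop}\label{prop:git}
There is an isomorphism $\mathcal{X}_2\cong X_-$ taking the tautological bundle to $\cO\oplus V$. By transposition, $\mathcal{X}_2\cong X_+$ as well.
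\end{prop}

\begin{proof}
Let $Z$ be the scheme of representations of $B$ on $\CC\oplus V$ which are generated by $\CC$. It is a principal $GL(V)$-bundle over $\mathcal{X}_2$, and so is reduced.

Fix a point of $Z$. If two of the loops preserved $\CC\alpha$ then so would the third, by \eqref{eq:sum}, and $\CC$ would not generate. Hence $\alpha,\beta\alpha,\gamma\alpha$ span $V$, and at least two loops are not scalar. A non-scalar $2\times2$ matrix with scalar square has trace zero, and the three traces add up to zero by \eqref{eq:sum}. So all three vanish.

Forgetting $\delta$ and the parameters therefore gives an equivariant morphism $Z\to W_-$. To invert it, put $t=\alpha^*\alpha$, define the trace-free matrix $\delta$ by \eqref{eq:sum}, and let $u_\beta,u_\gamma,u_\delta$ be minus the determinants of the loops.
\end{proof}

The complement of $W_-$ is $\{\alpha\wedge\beta\alpha=\alpha\wedge\gamma\alpha=0\}$. It has codimension two, since this is true of $\{\alpha=0\}$, and for $\alpha\neq0$ the equations are independent linear conditions on $(\beta,\gamma)$. The same holds for $W_+$. Thus for vector bundles $P,Q$ on $\fX$,
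\begin{equation}\label{eq:hartogs}
\Hom_{X_-}(P,Q)=\Hom_{\fX}(P,Q)=\Hom_{X_+}(P,Q).
\end{equation}
We denote this space by $\Hom(P,Q)$. The higher $\Ext$ groups do depend on the quotient.

\section{Windows and the stringy K\"ahler moduli space}\label{sec:skms}

Take a self-dual representation of a connected reductive group with weight lattice $M$. For a cocharacter $\lambda$ of the maximal torus, set
\[
\eta_\lambda=\sum_{\text{weights }\chi}\max(0,\langle\lambda,\chi\rangle)-\sum_{\text{roots }\chi}\max(0,\langle\lambda,\chi\rangle).
\]
Let $\overline\nabla\subset M_{\mathbb{R}}$ be defined by the inequalities $|\langle\lambda,-\rangle|\leq\eta_\lambda/2$. For a Weyl-invariant $\tau\in M_{\mathbb{R}}$, the \emph{window} at $\tau$ is the subcategory of the equivariant derived category generated by the irreducible representations whose weights lie in $\tau+\overline\nabla$.

\begin{thm}[{\cite[Theorem 3.2]{HLS}}]\label{thm:windows}
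Suppose that the weights span $M_{\mathbb{R}}$, and that no hyperplane spanned by weights contains the Weyl-invariant subspace. If the boundary of $\tau+\overline\nabla$ has no lattice point, then restriction is an equivalence from the window at $\tau$ to the bounded derived category of any GIT quotient stack for which semistability equals stability.
\end{thm}

The excluded values of $\tau$ form a hyperplane arrangement in the Weyl-invariant subspace. The SKMS is the complement of its complexification, divided by the lattice of Weyl-invariant weights.

\begin{prop}\label{prop:skms}
The SKMS of $\fX$ is $(\CC\setminus\frac12\ZZ)/\ZZ\cong\mathbb{P}^1\setminus\{0,\infty,1,-1\}$. The window $\mathscr{W}_j$ for the interval $(\frac j2,\frac{j+1}2)$ is generated by
\[
T_j=\cV_j\oplus\cV_{j+1},\qquad\text{where}\quad\cV_{2i}=\cO(i),\quad\cV_{2i+1}=V(i).
\]
\end{prop}

\begin{proof}
The non-zero weights of $W$ are $\pm(1,0)$ and $\pm(0,1)$, together with two copies of the roots $\pm(1,-1)$. For $\lambda=(m,n)$ we get
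\[
\tfrac12\eta_\lambda=\tfrac12(|m|+|n|+|m-n|)=\max(|m|,|n|,|m-n|).
\]
So $\overline\nabla$ is the convex hull of these weights, the hexagon $|x|,|y|,|x+y|\leq1$. The boundary of $(\tau,\tau)+\overline\nabla$ meets $\ZZ^2$ exactly when $2\tau\in\ZZ$, and the coordinate $e^{2\pi i\tau}$ gives the first claim. For $0<\tau<\frac12$ the lattice points of this translate are $(0,0),(1,0),(0,1)$, which are the weights of $\cO\oplus V$. The other windows follow by dualising and twisting.
\end{proof}

No weight spans the diagonal, so Theorem \ref{thm:windows} applies. Vector bundles on $\fX$ have no higher $\Ext$ groups, and hence \emph{each $T_j$ is a tilting bundle on both $X_+$ and $X_-$}. Put $\Lambda_j=\End(T_j)$. By tilting theory \cite[Theorem 7.6]{HV}, the functor $\RHom(T_j,-)$ identifies $\db(X_\pm)$ with $\db(\Lambda_j)=\Perf(\Lambda_j)$. The equivalence through $\mathscr{W}_j$ is then
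\[
\psi_j=\RHom_{X_+}(T_j,-)\Lotimes_{\Lambda_j}T_j:\ \db(X_+)\to\db(X_-).
\]

In the action of \cite[\S6]{HLS}, the two half-planes of $\CC\setminus\mathbb{R}$ carry the categories $\db(X_\pm)$. Crossing the interval $(\frac j2,\frac{j+1}2)$ acts by $\psi_j^{\pm1}$, and loops around the poles act by $\cO(\pm1)$ on the corresponding quotient. The monodromy around $\frac j2$ is therefore the \emph{window shift}
\[
\omega_j=\psi_j^{-1}\psi_{j-1}:\ \db(X_+)\to\db(X_+).
\]
The equatorial punctures give $\omega_{\mathrm{fib}}=\omega_{-1}$ and $\omega_{\mathrm{con}}=\omega_0$.

\section{Autoequivalences}

\subsection{Exchange sequences}

\begin{lemma}\label{lem:exchange}
Let $N=\cV_j$ if $j$ is odd, and $N=\cV_j^{\oplus4}$ if $j$ is even. There are exact sequences
\begin{align}
0\to\cV_{j-1}\to N\to\cV_{j+1}\to0&\qquad\text{on }X_-,\label{eq:minus}\\
0\to\cV_{j+1}\to N\to\cV_{j-1}\to0&\qquad\text{on }X_+.\label{eq:plus}
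\end{align}
\end{lemma}

\begin{proof}
Transposition takes $\cV_j$ to $\cV_{-j}$, and twisting by $\cO(1)$ takes it to $\cV_{j+2}$. So it is enough to construct \eqref{eq:minus} for $j=-1$ and $j=0$.

On $X_-$ the section $\alpha$ of $V$ vanishes nowhere. Its Koszul complex
\[
0\to\cO(-1)\to V^*\to\cO\to0
\]
is the case $j=-1$. Next, $(\alpha,\beta\alpha,\gamma\alpha):\cO^{\oplus3}\to V$ is surjective, and taking determinants shows that its kernel is also $\cO(-1)$. The pushout $P$ of $V^*\leftarrow\cO(-1)\to\cO^{\oplus3}$ lies in exact sequences
\[
0\to V^*\to P\to V\to0,\qquad0\to\cO^{\oplus3}\to P\to\cO\to0.
\]
The second splits, because $\cO$ is a summand of a tilting bundle. Hence $P\cong\cO^{\oplus4}$, and the first is the case $j=0$.
\end{proof}

\subsection{The fibre and contraction twists}\label{sec:twists}

Fix $j$, and write $T=T_j$ and $\Lambda=\Lambda_j$. Let $I\subset\Lambda$ be the ideal of morphisms which factor through $\add\cV_j$. Put $A=\Lambda/I$, and let
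\[
H:D(A)\to D(\Lambda)
\]
be restriction of scalars. Its adjoints are $H^L=-\Lotimes_\Lambda A$ and $H^R=\RHom_\Lambda(A,-)$. Throughout, we use $T$ to identify $\db(X_+)$ with $\db(\Lambda)$.

By Theorem \ref{thm:karmazyn} and Proposition \ref{prop:git}, we have $\Lambda_0=\End(\cO\oplus V)=B$ and $\Lambda_{-1}=\End(V^*\oplus\cO)=B^{\mathrm{op}}$. So $A=\Acon$ when $j=0$, and $A=\Afib$ when $j=-1$. In these cases $H$ gives the two Donovan--Wemyss functors, and the next two propositions prove Theorem \ref{intro:main}.

\begin{prop}\label{prop:twist}
There are natural isomorphisms $\omega_j^{-1}\cong-\Lotimes_\Lambda I$ and $\omega_j\cong\Tw_H$.
\end{prop}

\begin{proof}
Write $T'=T_{j-1}$ and $\Lambda'=\Lambda_{j-1}$. By the formula for $\psi_j$, the functor $\omega_j^{-1}=\psi_{j-1}^{-1}\psi_j$ is the derived tensor product with the complex of $\Lambda$-bimodules
\[
K=\RHom_{X_-}(T',T)\Lotimes_{\Lambda'}\RHom_{X_+}(T,T').
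\]
Adding the identity of $\cV_j$ to \eqref{eq:minus} gives a resolution of $T$ on $X_-$ by objects of $\add T'$:
\begin{equation}\label{eq:p}
0\to\cV_{j-1}\to\cV_j\oplus N\xrightarrow{\ p\ }T\to0.
\end{equation}
In the same way, \eqref{eq:plus} resolves $T'$ on $X_+$ by objects of $\add T$. Since $T$ and $T'$ are tilting, both factors of $K$ are concentrated in degree zero. In view of \eqref{eq:hartogs}, composition defines a map of bimodules
\[
\mu:H^0(K)=\Hom(T',T)\otimes_{\Lambda'}\Hom(T,T')\to\Lambda.
\]
Its image contains $I$, because $\cV_j$ is a summand of $T'$.

Applying $\Hom(T',-)$ to \eqref{eq:p} gives a projective resolution of the $\Lambda'$-module $\Hom(T',T)$. For $P\in\add T'$, composition identifies $\Hom(T',P)\otimes_{\Lambda'}\Hom(T,T')$ with $\Hom(T,P)$. So the cohomology of $K$ is that of the two-term complex
\[
\Hom(T,\cV_{j-1})\to\Hom(T,\cV_j\oplus N),
\]
and $\mu$ is induced by composing with $p$. Now apply the left exact functor $\Hom_{X_-}(T,-)$ to \eqref{eq:p}. It shows that $H^{-1}(K)=0$ and that $\mu$ is injective. The image of $\mu$ consists of maps factoring through $p$, so it lies in $I$. Therefore $K\cong I$ in the derived category of bimodules, which is the first claim.

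Passing to right adjoints gives $\omega_j\cong\RHom_\Lambda(I,-)$. The sequence $0\to I\to\Lambda\to A\to0$ identifies this functor with the cone of $HH^R\to\id$.
\end{proof}

\begin{prop}\label{prop:spherical}
The functor $H$ is spherical, and both of its adjoints take $\db(\Lambda)$ into $\Perf(A)$.
\end{prop}

\begin{proof}
The functor $-\Lotimes_\Lambda I$ is an autoequivalence of $\Perf(\Lambda)$, and hence of $D(\Lambda)$. So its right adjoint $\Tw_H$ is an equivalence. We check the cotwist.

Apply $\Hom(T,-)$ to \eqref{eq:plus} on $X_+$, where it stays exact, and to \eqref{eq:minus} on $X_-$, where we have just seen that the last map has cokernel $A$. Splicing the results along $\Hom(T,\cV_{j-1})$ gives a projective resolution
\begin{equation}\label{eq:resolution}
0\to\Hom(T,\cV_{j+1})\to\Hom(T,N)\to\Hom(T,N)\to\Hom(T,\cV_{j+1})\to A\to0.
\end{equation}
The functor $-\otimes_\Lambda A$ kills $\Hom(T,N)$ and sends $\Hom(T,\cV_{j+1})$ to $A$. Thus the cohomology of $A\Lotimes_\Lambda A$ consists of $A$ in degree $0$ and an $A$-bimodule $\Omega$ in degree $-3$, which is free of rank one on the right. We have $H^RH=\RHom_A(A\Lotimes_\Lambda A,-)$, with unit induced by multiplication, so
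\[
\Ctw_H\cong\RHom_A(\Omega,-)[-4].
\]
Tensoring $A$ with $0\to I\to\Lambda\to A\to0$ gives $A\Lotimes_\Lambda I\cong\Omega[2]$, compatibly with the left action of $A$. As $-\Lotimes_\Lambda I$ is fully faithful, this action is an isomorphism
\[
A=\End_\Lambda(A)\xrightarrow{\ \sim\ }\End_\Lambda(\Omega)=\End_A(\Omega).
\]
Hence $\Omega$ is an invertible bimodule, and $\Ctw_H$ is an equivalence. By Theorem \ref{thm:AL}, $H$ is spherical. Finally $H^L\Lambda=A$, and condition (4) gives $H^R\Lambda\cong A[-3]$. The last claim follows because $\Lambda$ generates $\db(\Lambda)$.
\end{proof}

Zhang \cite[Theorem A]{Zha} has recently shown that restriction of scalars is spherical whenever its twist is an equivalence. That result could replace the check of the cotwist above.

\begin{remark}
The geometric form of the fibre twist in \cite{Var} can be read off from \eqref{eq:resolution}. Together with \eqref{eq:plus}, it shows that $A\Lotimes_\Lambda T$ is the complex $\cV_{j-1}\to N\to\cV_{j+1}$ of \eqref{eq:minus}, regarded on $X_+$. For $j=-1$ this is the Koszul resolution of the structure sheaf of $E_1=\{\alpha=0\}$, on which $\Afib$ acts through the functions $u_\beta,u_\gamma,u_\delta$. So $H$ is pullback along $E_1\to\operatorname{Spec}\Afib$ followed by pushforward to $X_+$.
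\end{remark}

\subsection{The triangular algebra}\label{sec:triangular}

Now take $j=0$, so that $A=\Acon$. Put $s=[\beta,\gamma]$ and $\bar A=A/(s,t)$. The relations \eqref{eq:algebras} show that $s$ anticommutes with $\beta$ and $\gamma$, so $(s)=sA=As$.

\begin{lemma}\label{lem:node}
We have $(s)\cap(t)=0$. On either side, the annihilator of $s$ is $(t)$ and the annihilator of $t$ is $(s)$. The algebras $A/s$ and $A/t$ are noetherian of finite global dimension.
\end{lemma}

\begin{proof}
The algebra $A/s$ is a polynomial ring in three variables. The relations of $A/t$ say that $v=\beta\gamma+\gamma\beta$ is central. So $A/t$ is the Ore extension $\CC[v,\beta][\gamma;\sigma,\partial]$, where
\[
\sigma(v)=v,\qquad\sigma(\beta)=-\beta,\qquad\partial f=v(f-\sigma f)/(2\beta).
\]
It is therefore a noetherian domain of finite global dimension \cite[1.2.9, 7.5.3]{MR}, in which $s=2\beta\gamma-v$ is non-zero. Grading by powers of $t$ gives
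\[
A=(A/t)[t]/(ts)=A/t\ \oplus\ t\bar A[t].
\]
The second summand is $(t)$, and $(s)$ lies in the first. The remaining claims follow.
\end{proof}

The rows $P_1,P_2$ of $\At$ are projective modules, with
\[
\End(P_1)=A/s,\quad\End(P_2)=A/t,\quad\Hom(P_2,P_1)=\bar A,\quad\Hom(P_1,P_2)=0.
\]
Let $\cE$ be the complex $P_2\xrightarrow{1}P_1$ in degrees $0$ and $1$. Its endomorphism complex is the difference map $A/t\oplus A/s\to\bar A$. This is surjective, and its kernel is $A$ because $(s)\cap(t)=0$. So $A$ acts on $\cE$ by chain maps, and
\begin{equation}\label{eq:endE}
\RHom(\cE,\cE)\cong A.
\end{equation}
Define $\Phi=\RHom(\cE,-):D(\At)\to D(A)$. Its left adjoint is $\Phi^L=-\Lotimes_A\cE$. Since $\Phi$ is the tensor product with the dual complex $\cE^\vee$, it also has a right adjoint $\Phi^R$.

\begin{prop}\label{prop:resolution}
The algebra $\At$ has finite global dimension. The functors above restrict to
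\[
\Phi:\db(\At)\to\db(A),\qquad\Phi^L:\Perf(A)\to\db(\At),
\]
and $\Phi\Phi^L\cong\id$ on $\Perf(A)$. Moreover $\Phi^RA\cong\cE=\Phi^LA$.
\end{prop}

\begin{proof}
A triangular matrix ring has finite global dimension if its diagonal entries do \cite[7.5.1]{MR}. So $\db(\At)$ is generated by $P_1$ and $P_2$, or equally by $\cE$ and $P_2$. We have $\Phi\cE=A$ and $\Phi P_2=A/t$, so the functors restrict as stated. By \eqref{eq:endE} the unit $\id\to\Phi\Phi^L$ is an isomorphism on $A$, and hence on $\Perf(A)$.

For the last claim we must show that
\[
\Phi:\RHom(Y,\cE)\to\RHom_A(\Phi Y,A)
\]
is an isomorphism for the generators $Y=\cE$ and $Y=P_2$. The first case is \eqref{eq:endE}. For the second, let $\pi:\cE\to P_2$ be the projection, so that $\Phi\pi$ is the quotient map $A\to A/t$. The left side is the complex $A/t\to\bar A$. It has cohomology only in degree zero, which precomposition with $\pi$ identifies with $(s)\subset A=\End(\cE)$. To compute the right side, use the free resolution
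\[
\cdots\xrightarrow{\ s\ }A\xrightarrow{\ t\ }A\xrightarrow{\ s\ }A\xrightarrow{\ t\ }A\to A/t\to0
\]
given by Lemma \ref{lem:node}. By the same lemma, $\Ext^{>0}_A(A/t,A)=0$, and precomposition with $\Phi\pi$ identifies $\Hom_A(A/t,A)$ with $(s)\subset A$. Under these identifications our map is the identity of $(s)$.
\end{proof}

\begin{prop}\label{prop:triangular}
The functor $F=H\Phi$ is spherical, and $\Tw_F\cong\Tw_H\cong\omega_{\mathrm{con}}$.
\end{prop}

\begin{proof}
The bimodule complex $\cE^\vee$ defining $F$ is perfect over $\At$. It is also perfect over $\Lambda$, since it lies in $\db(\Lambda)$. So Theorem \ref{thm:AL} is available.

Let $\mathcal{P}\subset\db(\At)$ be the thick subcategory generated by $\cE$. By Propositions \ref{prop:spherical} and \ref{prop:resolution}, both $F^L=\Phi^LH^L$ and $F^R=\Phi^RH^R$ take $\db(\Lambda)$ into $\mathcal{P}$. They are therefore the adjoints of $F|_{\mathcal{P}}$. Consequently, on $\db(\Lambda)$, the twist of $F$ and the map in condition (3) depend only on $F|_{\mathcal{P}}$. In the same way, those of $H$ depend only on $H|_{\Perf(A)}$.

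By \eqref{eq:endE}, the dg functor $\Phi$ restricts to an equivalence $\mathcal{P}\simeq\Perf(A)$, which identifies $F|_{\mathcal{P}}$ with $H|_{\Perf(A)}$. So the two twists agree, and conditions (1) and (3) pass from $H$ to $F$ on perfect complexes. They then hold on $D(\Lambda)$, since all the functors involved are tensor functors. Theorem \ref{thm:AL} shows that $F$ is spherical.
\end{proof}

This completes the proof of Theorem \ref{intro:triangular}. The isomorphism $\Phi^RA\cong\Phi^LA$ is the analogue of the crepancy of the categorical resolution of a node \cite{KS}. For the nodal plane cubic, a counterpart of Proposition \ref{prop:triangular} is due to Sung \cite[Proposition 4.11]{Sun}.

\begin{remark}
It is suggested in \cite{Var} that $\db(\Acon)$ should be the quotient of $\db(\At)$ by the kernel of the spherical functor. For $F$ this follows from the calculations above. They show that $\cE\oplus P_2$ is a tilting complex. Let $\Gamma$ be its endomorphism algebra and $e$ the projection to $\cE$. Under $\db(\At)\simeq\db(\Gamma)$, the functor $\Phi$ is induced by the Serre quotient $Y\mapsto Ye$ from finitely generated $\Gamma$-modules to those over $e\Gamma e=A$. A Serre quotient induces a Verdier quotient of bounded derived categories \cite[Theorem 3.2]{Miy}. Since $H$ kills no non-zero object, $\ker F=\ker\Phi$, and so $\db(\At)/\ker F\simeq\db(\Acon)$.
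\end{remark}

\end{document}
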